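\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ee}{\mathbf e}
\newcommand{\dimo}{\smallskip\noindent{\bf Proof:\ }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp energy bounds and blow-up values\\ for a cosmic strings equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We study finite energy solutions of $-\Delta u=e^{au}+|x|^{2N}e^u$ in the plane. Tarantello asked whether they all obey the energy bounds known for radial solutions. We prove that they do if $a(N+1)\le 5/2$, and that the constant $5/2$ is optimal. For every $a>0$ the bounds fail when $N$ is large. We also prove that, for $a\neq1$, the energy along blow-up sequences has only finitely many limiting values. For $a(N+1)<1$ we determine these values exactly and show that each of them is attained.

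\section{Introduction}
We consider the problem
\begin{equation}\label{prob}
-\Delta u=e^{au}+|x|^{2N}e^{u}\quad\text{in }\RR^2,\qquad \int_{\RR^2}\left(e^{au}+|x|^{2N}e^u\right)<\infty,
\end{equation}
with real parameters $a>0$ and $N>0$. For integer $N$ it describes selfgravitating strings of multiplicity $N$ in the W-boson model of \cite{ao}, see \cite{y}. We write
$$n=N+1,\qquad M_1=\frac1{2\pi}\int_{\RR^2}e^{au},\qquad M_2=\frac1{2\pi}\int_{\RR^2}|x|^{2N}e^{u},\qquad \beta=M_1+M_2,$$
and call $\beta$ the energy of $u$. By \cite{cgs}, every solution satisfies
\begin{equation}\label{poho}
\beta>\max\left\{\frac2a,2n\right\},\qquad \beta^2=\frac4aM_1+4nM_2 .
\end{equation}
If $an=1$ this forces $\beta=4n$, so \emph{we assume $an\ne1$ throughout}. Then
\begin{equation}\label{M}
M_1=\frac{a\beta(\beta-4n)}{4(1-an)},\qquad M_2=\frac{\beta(4-a\beta)}{4(1-an)},
\end{equation}
and $\beta$ lies strictly between $4/a$ and $4n$. Set
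$$\beta_-=\max\Big\{\min\Big\{\frac4a,4n\Big\},\ \Big|\frac4a-4n\Big|\Big\},\qquad \beta_+=\max\Big\{\frac4a,4n\Big\}.$$
The radial problem was solved by Poliakovsky and Tarantello.

\begin{thm}[\cite{pot,pt2}]\label{rad}
Let $N>-1$ and $an\neq1$. Problem \eqref{prob} has a radial solution with energy $\beta$ if and only if $\beta_-<\beta<\beta_+$.
\end{thm}

For $1/2\le an\le2$ the conditions \eqref{poho} already confine every solution to this interval. Tarantello \cite[Remark 2.12]{T} left open whether the same holds for the other parameters. By \eqref{M}, this amounts to the validity of
\begin{equation}\label{conj}
M_1<\frac4a\quad\text{and}\quad M_2<4n
\end{equation}
for non-radial solutions. Related work includes the minimal mass estimates of \cite{bc}, the symmetry results of \cite{gm,gjm}, and the radial volume inequalities of \cite{gh}. To our knowledge, the question has remained open for $an<1/2$, and for $an>2$ with $a\ne1$. For $a=1$, Gui and Moradifam \cite{gm} observed that no non-radial solution was known. Our answer is the following.

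\begin{thm}\label{A}
\begin{enumerate}[i)]
\item If $a(N+1)\le5/2$, then every solution of \eqref{prob} satisfies \eqref{conj}. Hence a solution with energy $\beta$ exists if and only if $\beta_-<\beta<\beta_+$.
\item For every $A>5/2$ there are $a$ and $N$ with $a(N+1)=A$ for which \eqref{prob} has a solution with $\beta<\beta_-$, and so with $M_1>4/a$. For instance, this happens for $N=9$ and $\frac14<a<\frac{13}{40}$.
\item Solutions with $\beta<\beta_-$ exist for every $a>0$ if $N$ is large enough, and for every $N>1$ if $a$ is suitably chosen.
\end{enumerate}
\end{thm}

We turn to the main theorems of \cite{T}, which concern the limits of the energy under blow-up. Let $\LL=\LL(a,N)$ be the set of limits $\beta^\infty=\lim\beta_k$ along sequences of solutions $u_k$ such that
\begin{equation}\label{blow}
\big\|u_k+\beta_k\log(1+|x|)\big\|_{L^\infty(\RR^2)}\to+\infty .
\end{equation}
This includes all the blow-up and vanishing sequences of \cite{T}.

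We begin with the case $an<1$. Here Theorems 2.3 and 2.4 of \cite{T} give two families of candidates for $\beta^\infty$. It is suggested in \cite[Remark 2.5]{T} that the first family occurs and the second does not. We prove both statements.

\begin{thm}\label{B}
Let $0<a<\frac1{N+1}$ and $\beta(p)=\frac2a\big(1+\sqrt{1-4ap(1-an)}\big)$. Then
$$\LL=\{\beta_-,\beta_+\}\cup\{\beta(m):\ m\in\NN,\ 2\le m<N+1\}.$$
\end{thm}

For $an>1$, Theorems 2.7, 2.9 and 2.10 of \cite{T} allow continua of values, among them the whole interval $[2n,4n-4/a]$ when $an>2$. We reduce these to a finite set. For $a\ne1$ put
$$\ell=\min\Big\{4,\frac4a\Big\},\qquad h=\max\Big\{4,\frac4a\Big\},\qquad I=\big(\max\{\ell,h-\ell\},\,h\big),$$
$$\mu_1(b)=\frac{ab(b-4)}{4(1-a)},\qquad \mu_2(b)=\frac{b(4-ab)}{4(1-a)} .$$
We call a pair $(d_1,d_2)$ of nonnegative numbers \emph{admissible} if one of the following holds:
\begin{enumerate}[(a)]
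\item $d_1\in\frac4a\ZZ$ or $d_2\in4\ZZ$;
\item $(d_1,d_2)$ is a finite sum of pairs $(\mu_1(b_j),\mu_2(b_j))$ with $b_j\in\{\ell\}\cup\overline I$, where all the $b_j$ that lie in the open interval $I$ are equal.
\end{enumerate}

\begin{thm}\label{C}
Let $a\ne1$ and $\beta^\infty\in\LL$. There are $0=\sigma_0<\sigma_1<\dots<\sigma_L=\beta^\infty$, with $L\le2+\beta_+/\ell$, such that each step satisfies
\begin{equation}\label{step}
\sigma_j-\sigma_{j-1}=d_1+d_2,\qquad \sigma_j^2-\sigma_{j-1}^2=\frac4ad_1+4nd_2
\end{equation}
for some admissible pair $(d_1,d_2)$. Only finitely many numbers in $(0,\beta_+]$ arise in this way. In particular, $\LL$ is finite.
\end{thm}

The counterexamples in Theorem \ref{A} come from solutions that concentrate at the vertices of a regular polygon.

\begin{thm}\label{D}
Let $an>1$ and $m\in\NN$ with $2\le m<n$. Set
$$b_*=\frac{4N}{m-1+a(n-m)},\qquad \sigma=mb_* .$$
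If $a\ne1$, assume that $b_*\in I$ (this is automatic for $\frac12\le a\le2$).
\begin{enumerate}[i)]
\item If $\sigma>2n$, then $\sigma\in\LL$.
\item If $\sigma<2n$ and $\frac{2n-\sigma}{2m}\notin\NN$, then $4n-\sigma\in\LL$.
\end{enumerate}
\end{thm}

The value $\sigma$ appears as a candidate in \cite{T}, where it is realized by an explicit example on the curves $aN=(m+1)(1-a)$. For $a=1$ and large $N$, Theorem \ref{D} gives energies $2N+O(1)$, whereas radial solutions have $\beta>4N$.

\begin{rem}\rm
We do not determine all the pairs with $an>5/2$ for which \eqref{conj} holds. In particular, we leave open the case $0<N\le1$, $an>5/2$. Nor do we claim that every value allowed by Theorem \ref{C} is attained.
\end{rem}

The main tool is the inequality
\begin{equation}\label{key}
M_2>\dist\Big(\beta,\frac4a\ZZ\Big),
\end{equation}
together with a local version of it. It rests on the classical fact that the holonomy of a connection is bounded by the integral of its curvature. For metrics of constant curvature with conical points, holonomy constraints of this kind are due to Mondello and Panov \cite{mp}. When $\beta<4/a$, \eqref{key} is a volume comparison inequality, compare \cite{fl,gl}. The local Pohozaev identities used below are those of \cite{T}. We obtain equal masses in (b) by comparing the heights of bubbles, a device also used by Lee and Zhang \cite{lz} for the Chern--Simons--Higgs equation.

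In Section 3 we prove \eqref{key} and Theorem \ref{A}\,i). Sections 4 and 5 contain the blow-up analysis and the proof of Theorem \ref{C}. Section 6 prepares the constructions. Sections 7 and 8 treat the cases $an<1$ and $an>1$, and the Appendix deals with a linearized problem.

\section{Useful facts}
We set $(a_1,n_1)=(a,1)$, $(a_2,n_2)=(1,n)$ and $c_i=2n_i/a_i$. The two terms in \eqref{prob} are then $f_i=|x|^{2n_i-2}e^{a_iu}$. We use the following known results.

\begin{prop}\label{facts}
\begin{enumerate}[i)]
\item {\rm(\cite{cgs}, see \cite[Section 3]{T})} For $N\ge0$, every solution of \eqref{prob} satisfies \eqref{poho}, $u=-\beta\log|x|+O(1)$ at infinity, and
$$\nabla u(x)=-\frac1{2\pi}\int_{\RR^2}\frac{x-x'}{|x-x'|^2}(f_1+f_2)(x')\,dx' .$$
\item {\rm(\cite{cl,pt})} If $\alpha>-1$, $\gamma>0$ and $-\Delta v=|x|^{2\alpha}e^{\gamma v}\in L^1(\RR^2)$, then $\frac1{2\pi}\int|x|^{2\alpha}e^{\gamma v}=4(1+\alpha)/\gamma$.
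\item {\rm(\cite{bm})} If $-\Delta v=F$ in a disc $B$, $v=0$ on $\partial B$ and $\gamma\|F\|_{L^1}\le4\pi-\varepsilon$, then $\int_Be^{\gamma|v|}\le C(\varepsilon,B)$. Hence $\Delta v\in L^1_{loc}$ implies $e^{|v|}\in L^q_{loc}$ for all $q<\infty$.
\item {\rm(\cite{troy,lt,mw})} Let $\vartheta_1,\vartheta_2,\vartheta_3\in(0,1)$ satisfy $0<\sum\vartheta_j-1<2\min\vartheta_j$. There is a unique conformal metric of curvature one on the sphere with conical angles $2\pi\vartheta_j$ at three given points. For this metric, $\Delta\phi+2\phi=0$ has no nonzero bounded solution.
\end{enumerate}
\end{prop}

The next lemma is the source of \eqref{key}.

\begin{lemma}\label{hol}
Let $\gamma>0$ and let $v\in C^2$ solve $-\Delta v=g+g'$ in a disc centered at $0$, or in $\RR^2$. Assume that $g>0$, $g'\ge0$, and that $\log g-\gamma v$ is harmonic. Then, for every $\overline B_r$ in the domain,
$$\dist\Big(\frac1{2\pi}\int_{B_r}(g+g'),\frac4\gamma\ZZ\Big)\le\frac1{2\pi}\int_{B_r}g'-\kappa(r)+C_\gamma\int_{\partial B_r}\sqrt g .$$
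Here $\kappa\ge0$ is nondecreasing, and $\kappa(r)>0$ if $g'>0$ away from the origin.
\end{lemma}

\dimo Put $\omega=\log(\gamma g/2)$, so that $-\Delta\omega=2e^\omega+\gamma g'$. Let $\ee_1,\ee_2,\ee_3=\ee_1\ee_2$ be the imaginary quaternion units, and set
$$A_1=\tfrac12e^{\omega/2}\ee_1-\tfrac14\partial_2\omega\,\ee_3,\qquad A_2=\tfrac12e^{\omega/2}\ee_2+\tfrac14\partial_1\omega\,\ee_3 .$$
The $\ee_1$ and $\ee_2$ components of the curvature cancel, and we find
$$\partial_1A_2-\partial_2A_1+[A_1,A_2]=\big(\tfrac14\Delta\omega+\tfrac12e^\omega\big)\ee_3=-\tfrac\gamma4g'\ee_3 .$$
In polar coordinates write $A_1dx_1+A_2dx_2=A_rdr+A_\theta d\theta$, so that
\begin{equation}\label{Ath}
A_\theta=\tfrac r2e^{\omega/2}(\cos\theta\,\ee_2-\sin\theta\,\ee_1)+\tfrac r4\partial_r\omega\,\ee_3 .
\end{equation}
Define unit quaternions $\Phi(r,\theta)$, for $0\le\theta\le2\pi$, by
$$\Phi(0,0)=1,\qquad \partial_r\Phi=\Phi A_r\ \text{ on }\theta=0,\qquad \partial_\theta\Phi=\Phi A_\theta\ \text{ everywhere}.$$
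Differentiation gives
$$\partial_\theta\big[(\partial_r\Phi-\Phi A_r)\Phi^{-1}\big]=\Phi\big(\partial_rA_\theta-\partial_\theta A_r+[A_r,A_\theta]\big)\Phi^{-1}=-\tfrac\gamma4rg'\,\Phi\ee_3\Phi^{-1}.$$
Therefore $H(r)=\Phi(r,2\pi)\Phi(r,0)^{-1}$ satisfies $H(0)=1$ and
$$H'H^{-1}=-\frac\gamma4\int_0^{2\pi}rg'\,\Phi\ee_3\Phi^{-1}\,d\theta .$$
It follows that
$$\kappa(r):=\frac1{2\pi}\int_{B_r}g'-\frac2{\pi\gamma}\int_0^r|H'|$$
is nonnegative and nondecreasing. Since $[A_\theta,\ee_3]\ne0$ for $r>0$, the unit vector $\Phi\ee_3\Phi^{-1}$ is not constant on any circle. Hence $\kappa>0$ if $g'>0$ away from the origin.

Let $d$ be the geodesic distance on the sphere of unit quaternions, which is bi-invariant. Then $d(H(r),1)\le\int_0^r|H'|$. Moreover $H(r)$ is conjugate to $T(2\pi)$, where $T'=TA_\theta$ and $T(0)=1$. Put
$$E(\theta)=\exp\Big(\frac r4\,\ee_3\int_0^\theta\partial_r\omega\Big).$$
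By \eqref{Ath}, the curve $TE^{-1}$ has speed $\frac r2e^{\omega/2}$. Thus $d(T(2\pi),E(2\pi))\le\frac12\int_{\partial B_r}e^{\omega/2}$. Finally,
$$\frac r4\int_0^{2\pi}\partial_r\omega=-\frac\gamma4\int_{B_r}(g+g'),\qquad d(e^{s\ee_3},1)=\dist(s,2\pi\ZZ).$$
The triangle inequality, multiplied by $\frac2{\pi\gamma}$, gives the claim.\qed

\medskip\noindent{\bf Proof of Theorem \ref{A}\,i):} Apply Lemma \ref{hol} with $\gamma=a$, $g=f_1$ and $g'=f_2$. The boundary term is $O(r^{1-a\beta/2})$, and $a\beta>2$. Letting $r\to\infty$ we obtain \eqref{key}.

If $a\beta\le6$, then \eqref{key} reads $M_2>|\beta-4/a|$. By \eqref{M},
$$M_2=\frac{a\beta}{4|1-an|}\Big|\beta-\frac4a\Big| ,$$
and so $\beta>|4/a-4n|$. If $a\beta>6$, the same inequality holds because $4|1-an|\le6$. Since $\beta$ lies strictly between $4/a$ and $4n$, we get $\beta_-<\beta<\beta_+$. By \eqref{M} this is \eqref{conj}. The converse is Theorem \ref{rad}.\qed

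\section{Local blow--up analysis}
In this section and the next, $a\neq1$ and $u_k$ is a sequence of solutions with $\beta_k\to\beta^\infty$. We pass to subsequences freely.

We work on the cylinder $\RR\times(\RR/2\pi\ZZ)$, with $x=e^\zeta$ and $\zeta=t+i\theta$. There
$$-\Delta u_k=F_k=F_{1,k}+F_{2,k},\qquad F_{i,k}=e^{a_iu_k+2n_it},$$
and Proposition \ref{facts}\,i) becomes
\begin{equation}\label{rep}
(\partial_t-i\partial_\theta)u_k(\zeta)=-\frac1{2\pi}\int\frac{F_k(\zeta')}{1-e^{\zeta'-\zeta}}\,d\zeta' .
\end{equation}
The kernel is bounded by $C(1+1/\dist(\zeta,\zeta'))$.

Let $\bar u_k(t)$ be the mean of $u_k$ in $\theta$, and set
$$\sigma_k(t)=\frac1{2\pi}\int_{\{t'<t\}}F_k=-\bar u_k'(t),\qquad \lambda_{i,k}(t)=e^{a_i\bar u_k(t)+2n_it}.$$
Then
\begin{equation}\label{lam}
(\log\lambda_{i,k})'=a_i(c_i-\sigma_k),\qquad \int_\RR\lambda_{i,k}\,dt\le\beta_k,
\end{equation}
the latter by Jensen's inequality. Hence the $\lambda_{i,k}$ are log-concave and uniformly bounded.

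Given any real sequence $t_k$, put $v_k=u_k(\cdot+t_k)-\bar u_k(t_k)$. By \eqref{rep}, $v_k$ is bounded in $W^{1,q}_{loc}$ for $q<2$. We may assume that
$$v_k\to v\ \text{ in }L^1_{loc},\qquad \lambda_{i,k}(t_k)\to\lambda_i\ge0,\qquad \tfrac1{2\pi}F_{i,k}(\cdot+t_k)\rightharpoonup\nu_i ,$$
the last convergence being that of measures on compact sets. Let $\nu=\nu_1+\nu_2$. By Proposition \ref{facts}\,iii), $v_k$ converges in $C^2$ near any point $p$ with $\nu(\{p\})<\ell/2$. So $\nu$ has finitely many atoms, and away from them $\nu_i$ has density $\frac{\lambda_i}{2\pi}e^{a_iv+2n_it}$.

\begin{prop}\label{atom}
Let $p$ be an atom of $\nu$, with mass $b$. Then:
\begin{enumerate}[i)]
\item $a_ib<2$ whenever $\lambda_i>0$;
\item $\nu_i(\{p\})=\mu_i(b)$ for $i=1,2$, and $b\in\{\ell\}\cup\overline I$;
\item if $b\in I$, then $\dfrac{\log\lambda_{1,k}(t_k)}{\log\lambda_{2,k}(t_k)}\to\dfrac{ab-2}{b-2}$.
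\end{enumerate}
In particular, all the atoms of $\nu$ with mass in $I$ have the same mass.
\end{prop}

\dimo We write $F_{i,k}$ also for the translated functions, and put $\mu_i=\nu_i(\{p\})$.

i) Near $p$ we have $v=-b\log|\zeta-p|+R$, where $-\Delta R=\sum\lambda_ie^{a_iv+2n_it}\in L^1$. Being superharmonic, $R$ is bounded below, and integrability gives i). By Proposition \ref{facts}\,iii) and H\"older's inequality, $\Delta R\in L^q$ for some $q>1$. Hence $R$ is bounded, $\Delta R=O(|\zeta-p|^{-2+\varepsilon})$ for some $\varepsilon>0$, and $|\nabla R|=o(1/|\zeta-p|)$.

ii) Multiply the equation for $v_k$ by $(\zeta-p)\cdot\nabla v_k$ and integrate over $B_r(p)$. Letting $k\to\infty$ and then $r\to0$, we find
\begin{equation}\label{locp}
b^2=\frac4a\mu_1+4\mu_2 .
\end{equation}
Thus $\mu_i=\mu_i(b)$ and $\ell\le b\le h$. The term with the larger exponent $a_i$ carries the mass $b(h-b)/(h-\ell)$.

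Now apply Lemma \ref{hol} to $v_k$ in $B_r(p)$, taking for $g$ the term with the smaller exponent, so that $4/\gamma=h$. By i), the boundary term vanishes as $k\to\infty$ and then $r\to0$. We obtain
$$\min\{b,h-b\}\le\frac{b(h-b)}{h-\ell}.$$
Hence $b=\ell$ or $b\ge h-\ell$, which proves ii).

iii) Let $b\in I$. Then $a_ib>2$ for both $i$, so $\lambda_1=\lambda_2=0$. Fix a small $r$, and let $F_k(p_k)=\delta_k^{-2}$ be the maximum of $F_k$ on $\overline B_r(p)$. Then $p_k\to p$ and $\delta_k\to0$. By \eqref{rep}, the functions $v_k(p_k+\delta_ky)-v_k(p_k)$ have locally bounded gradients. They converge to a solution of
$$-\Delta V=s_1e^{aV}+s_2e^V\quad\text{in }\RR^2,\qquad s_i=\lim\delta_k^2F_{i,k}(p_k),\qquad s_1+s_2=1 .$$
The masses $\mu_i^0$ of the two terms satisfy $\mu_i^0\le\mu_i$. Put $b_0=\mu_1^0+\mu_2^0$. After a scaling, Proposition \ref{facts}\,i) or ii) shows that $b_0,\mu_1^0,\mu_2^0$ also satisfy \eqref{locp}. In particular $b_0\ge\ell$. Subtracting the two identities gives
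$$(b-b_0)(b+b_0)\le h(b-b_0).$$
Since $b+b_0>(h-\ell)+\ell=h$, we conclude that $b_0=b$. As $b\ne4$ and $b\ne4/a$, both $s_i$ are positive.

Since $v_k$ is bounded on $\partial B_r(p)$, Green's formula yields
$$v_k(p_k)=\frac1{2\pi}\int_{B_r(p)}F_k(\zeta)\log\frac1{|\zeta-p_k|}\,d\zeta+O(1)=(b+o(1))\log\frac1{\delta_k}.$$
Indeed, $\delta_k^2F_k\le1$, and for large $K$ all but an arbitrarily small part of the mass lies in $B_{K\delta_k}(p_k)$. From $s_i>0$ we deduce that
$$\log\lambda_{i,k}(t_k)=(2-a_ib+o(1))\log\frac1{\delta_k},$$
and iii) follows. The last assertion holds because $b\mapsto(ab-2)/(b-2)$ is injective.\qed

\section{Global blow--up analysis}
We call a sequence $(t_k)$ a \emph{layer} if $\nu\ne0$. For a layer, put
$$\sigma^\pm=\lim_{T\to\infty}\lim_{k\to\infty}\sigma_k(t_k\pm T).$$
If $\lambda_i>0$, then $\lambda_{i,k}(t_k+\cdot)$ converges to a positive integrable function on $\RR$. Its derivative must take both signs, so \eqref{lam} gives
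\begin{equation}\label{cross}
\lambda_i>0\quad\Longrightarrow\quad\sigma^-<c_i<\sigma^+ .
\end{equation}
If $\lambda_1=\lambda_2=0$, the layer contains an atom, whose mass is at least $\ell$. Layers at diverging distance have disjoint intervals $(\sigma^-,\sigma^+)$. Hence there are at most $2+\beta_+/\ell$ of them.

We fix a subsequence and a family of such layers $t_k^1<\dots<t_k^L$, with $L$ as large as possible. Let $\sigma_0=0$, and let $\sigma_j$ be the sum of the total masses of the measures $\nu$ of the first $j$ layers.

\begin{lemma}\label{neck}
We have $\sigma_L=\beta^\infty$, and the $j$-th layer has $\sigma^-=\sigma_{j-1}$ and $\sigma^+=\sigma_j$. The total masses $d_1,d_2$ of its measures $\nu_1,\nu_2$ satisfy \eqref{step}. In particular,
\begin{equation}\label{mid}
2\min\{c_1,c_2\}\le\sigma_{j-1}+\sigma_j\le2\max\{c_1,c_2\}.
\end{equation}
\end{lemma}

\dimo Let $\mathcal N_k(T)=\{t:\ |t-t_k^j|\ge T\text{ for all }j\}$ and
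$$\varepsilon(T)=\limsup_{k\to\infty}\ \sup_{t\in\mathcal N_k(T),\,\theta}F_k .$$
If $\varepsilon(T)$ did not tend to zero as $T\to\infty$, a diagonal argument would produce a further layer. So $\varepsilon(T)\to0$. By \eqref{rep}, for large $T$ and $k$ we then have $|\nabla u_k|\le C$ over $\mathcal N_k(T)$, and hence $F_{i,k}\le C\lambda_{i,k}$ there.

Fix $\eta>0$. The set where $\min_i|\sigma_k-c_i|<\eta$ carries mass at most $4\eta$. On the rest of $\mathcal N_k(T)$ we have $\lambda_{i,k}\le C|\lambda_{i,k}'|/\eta$, by \eqref{lam}. By log-concavity, the integral of $|\lambda_{i,k}'|$ over each of the $L+1$ components of $\mathcal N_k(T)$ is at most $2\varepsilon(T)+o(1)$. So the mass over $\mathcal N_k(T)$ is at most
$$4\eta+C\varepsilon(T)/\eta+o(1).$$
Letting $k\to\infty$, $T\to\infty$ and $\eta\to0$, we see that no mass lies outside the layers. This proves the first assertion.

The equation also gives
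$$\int_0^{2\pi}\Big[(\partial_tu_k)^2-(\partial_\theta u_k)^2+\sum_i\frac2{a_i}F_{i,k}\Big]d\theta=\sum_i2c_i\int_{\{t'<t\}}F_{i,k},$$
since both sides have the same $t$-derivative and vanish at $t=-\infty$. Take $t=t_k^j+T$, and let $k\to\infty$ and then $T\to\infty$. On this circle $F_k\to0$, and $\nabla u_k\to(-\sigma_j,0)$ by \eqref{rep}. Subtracting the identities for $j$ and $j-1$ gives \eqref{step}. Dividing the two relations in \eqref{step} gives \eqref{mid}.\qed

\begin{lemma}\label{both}
If \eqref{blow} holds, then no layer has $\lambda_1>0$ and $\lambda_2>0$.
\end{lemma}

\dimo Suppose that some layer does. By \eqref{cross}, it has $\sigma^-<\min c_i$ and $\sigma^+>\max c_i$. By \eqref{mid}, it is the only layer. It has no atoms, by Proposition \ref{atom}. Moreover $t_k$ is bounded, because $\lambda_{1,k}(t)=\lambda_{2,k}(t)^ae^{2(1-an)t}$.

Thus $\bar u_k(0)$ is bounded and $F_k$ is uniformly bounded. By \eqref{rep}, so is $u_k-\bar u_k$. By \eqref{lam}, $F_k\le Ce^{-\gamma|t|}$ for some $\gamma>0$. Integrating twice, we find that $\bar u_k+\beta_k\max\{t,0\}$ is uniformly bounded. This contradicts \eqref{blow}.\qed

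\medskip\noindent{\bf Proof of Theorem \ref{C}:} We first check that the pair $(d_1,d_2)$ of each layer is admissible. If $\lambda_1=\lambda_2=0$, then (b) holds by Proposition \ref{atom}. Otherwise exactly one $\lambda_i$ is positive, by Lemma \ref{both}.
\begin{itemize}
\item If $a_i$ is the larger exponent, then $a_i\ell=4$ and there are no atoms. So the other term has mass zero, and (a) holds.
\item If $a_i$ is the smaller exponent, every atom has $b<h/2$, and hence $b=\ell$. Such an atom is carried entirely by the other term. The mass of that term therefore lies in $\ell\ZZ$, and (a) holds.
\end{itemize}

It remains to show that a given $\sigma_{j-1}$ allows only finitely many $\sigma_j\le\beta_+$. In case (a), one of the $d_i$ has finitely many possible values, and \eqref{step} is a monic quadratic equation for the other.

In case (b), there are finitely many choices for the $b_j$ outside $I$, and for the number $Q$ of those inside $I$. Let $S$ be the sum of the former. If $Q\ge1$, then \eqref{step} gives an equation for the common value $b$, of the form
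$$Q\Big(Q+\frac{an-1}{1-a}\Big)b^2+2Q\Big(\sigma_{j-1}+S-\frac{2N}{1-a}\Big)b+\text{const}=0 .$$
The first coefficient is positive if $a<1$, and the second is positive if $a>1$. So there are at most two roots.\qed

\section{Preliminary results}
We now set up the Lyapunov--Schmidt reduction used in the constructions. Here $a=1$ is allowed. Fix an integer $m$ with $2\le m<n$, and put $\alpha_i=n_i/m-1$. Thus $-1<\alpha_1<0<\alpha_2$. We identify $\RR^2$ with $\mathbb C$ and write $\langle y\rangle=(1+|y|^2)^{1/2}$.

For $q>1$, let $X_q$ be the space of functions with $g(\bar y)=g(y)$ and $\int|g|^q\langle y\rangle^{4q-4}<\infty$. These are the densities that belong to $L^q$ on the round sphere. We take $X=X_q$ with $q$ close to $1$. For $g\in X$ set
$$[g]=\frac1{2\pi}\int g,\qquad Gg(y)=\frac1{2\pi}\int\log\frac{|y'|}{|y-y'|}\,g(y')\,dy',\qquad \Theta g=Gg+[g]\log\langle y\rangle .$$
Then $-\Delta Gg=g$ and $Gg(0)=0$. By elliptic regularity on $S^2$, the operator $\Theta$ is bounded from $X$ into $W^{2,q}(S^2)$, and so into a H\"older space. In particular it is compact into $C(S^2)$.

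For $0<s\le1$, put $s_1=1-s$ and $s_2=s$. Let $V_s$ be the radial solution of
$$-\Delta V_s=s_1e^{aV_s}+s_2e^{V_s}=:g_s,\qquad V_s(0)=0,$$
and let $b(s)=[g_s]$. The function $-rV_s'$ increases. It must exceed $2/a_i$ whenever $s_i>0$, as otherwise the mass would be infinite while $-rV_s'$ stays bounded. Therefore $g_s=O(r^{-2-\varepsilon})$, locally uniformly in $s\in(0,1)$. It follows that $g_s$ depends continuously on $s\in(0,1)$ in $X$, and that $V_s=Gg_s$. We have $b(1)=4$, and $b\equiv4$ if $a=1$.

For $a\ne1$, a scaling and Theorem \ref{rad} with $N=0$ show that $b$ maps $(0,1)$ onto $I$. By \eqref{poho}, the two terms of $g_s$ then have masses $\mu_1(b(s))$ and $\mu_2(b(s))$.

Fix $Z(y)=y_1\chi(|y|)$, where $\chi\ge0$ is smooth, nonzero and compactly supported in $(0,\infty)$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lin}
Let $0<s\le1$ and $W=\sum a_is_ie^{a_iV_s}$. The operator
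$$(g,c)\mapsto\Big(g-W\,Gg-cZ,\ \int Z\,Gg\Big)$$
is an isomorphism of $X\times\RR$.
\end{lemma}

To apply the implicit function theorem at a vanishing scale, we need the following estimate.

\begin{lemma}\label{weight}
Let $\alpha>-1$, $\tau\ge0$, $\kappa>2$ and $\kappa+\tau>2+2\alpha$. If $q$ is close to $1$, the functions
$$|1+\delta y|^{2\alpha}\langle1+\delta y\rangle^{-\tau}\langle y\rangle^{-\kappa},\qquad 0\le\delta\le\tfrac14,$$
are bounded in $X_q$, locally uniformly in the exponents.
\end{lemma}

\dimo For $|y|\le1/(2\delta)$ they are at most $C\langle y\rangle^{-\kappa}$. On the remaining set, the substitution $z=1+\delta y$ bounds the $q$-th power of the norm by $C\delta^{\kappa q-4q+2}$.\qed

\begin{rem}\label{reg}\rm
Each nonlinear term in the systems below is an explicit weight times the exponential of a linear combination of values of $\Theta$. Differentiation in the unknowns adds a factor that is either a value of $\Theta$ or a logarithm. The logarithm is absorbed by a small change of the exponents.

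Suppose that the unknowns converge in norm and that the parameters converge, possibly with scales tending to zero. By the H\"older bound for $\Theta$, these expressions converge almost everywhere, uniformly over increments of norm one. If the weights are bounded in $X_{q'}$ for some $q'>q$, Vitali's theorem gives convergence in $X_q$. The maps and their differentials are then continuous up to scale zero. So in each case it suffices to check this bound on the weights.
\end{rem}

Our systems lead to solutions of
\begin{equation}\label{quot}
-\Delta U=\sum_i\Lambda_i|z|^{2\alpha_i}e^{a_iU}+c\,(\rho\delta)^{-2}Z(y),\qquad z=\rho(1+\delta y),
\end{equation}
with constants $\Lambda_i,\rho,\delta>0$ and $c\in\RR$. Let $\mathsf M_i=[\Lambda_i|z|^{2\alpha_i}e^{a_iU}]$ and $\mathsf M=\mathsf M_1+\mathsf M_2$. Put
$$P=\mathsf M^2-\frac4m\Big(\frac{\mathsf M_1}a+n\mathsf M_2\Big).$$

\begin{lemma}\label{red}
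Consider a sequence of continuous solutions of \eqref{quot}, each with $U=-\mathsf M\log|z|+O(1)$ at infinity and $a_i\mathsf M>2+2\alpha_i$ for $i=1,2$. Assume that $P=0$, that $\delta\to0$, and that $U(\rho(1+\delta y))-U(\rho)\to V_s(y)$ locally uniformly, for some $s$. If $m\mathsf M\to\beta^\infty$, then $\beta^\infty\in\LL$.
\end{lemma}

\dimo Multiply \eqref{quot} by $z\cdot\nabla U$ and integrate. Since $[Z]=0$, we obtain
$$\pi P=-\frac c\delta\int Z\,\big(\partial_{y_1}+\delta\,y\cdot\nabla_y\big)U\,dy .$$
After an integration by parts, the integral is seen to converge to $\int Z\,\partial_1V_s<0$. Hence $c=0$ eventually.

Since $an\ne1$, we can choose $R>0$ and $K\in\RR$ with $m^2\Lambda_iR^{2n_i}=e^{a_iK}$ for $i=1,2$. Then $u(x)=U((Rx)^m)+K$ solves \eqref{prob}, with $\beta=m\mathsf M$. The singularity at the origin is removable because $U$ is bounded there.

Finally, the supremum of $|x|^2(f_1+f_2)=m^2|z|^2(-\Delta U)$ is at least a positive constant times $\delta^{-2}$. In view of \eqref{poho}, this forces $\sup\,(u+\beta\log(1+|x|))\to+\infty$. So \eqref{blow} holds.\qed

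\section{The case $0<a<\frac1{N+1}$}
Here $\ell=4$, $h=4/a$ and $c_2<c_1$. We prove the two inclusions of Theorem \ref{B} separately.

\begin{prop}
If $\beta^\infty\in\LL$, then $\beta^\infty=\beta_\pm$, or $\beta^\infty=\beta(m)$ for an integer $m$ with $2\le m<n$.
\end{prop}

\dimo Let $4p$ be the limit of $M_2$ along the sequence. Theorem \ref{A}\,i) gives $0\le p\le n$ and $\beta^\infty\ge\beta_-\ge2/a$. By \eqref{M}, we have $\beta^\infty=\beta(p)$. Note that $\beta(0)=\beta_+$ and $\beta(n)=\beta_-$. By \eqref{mid}, $\sigma_1\ge4n$. We distinguish three cases.

\emph{Some layer has $d_1=0$.} Then $\sigma_{j-1}+\sigma_j=4n$. So $j=1$ and $d_2=4n$, which forces $p=n$.

\emph{Some atom has mass $b>4$.} By Proposition \ref{atom}, we have $b\ge4/a-4$ and $b>2/a$, and its layer is purely atomic. If this layer is the first one, then $\sigma_1>2/a$, and \eqref{mid} gives $L=1$. So either the atom carries all the mass, or there is further mass of at least $4$. In the former case, \eqref{locp} and \eqref{step} give $d_2=0$, so $p=0$. In the latter case, $\beta^\infty\ge b+4\ge4/a$, so again $p=0$.

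\emph{All atoms have mass $4$ and all layers have $d_1>0$.} Since $\mu_1(4)=0$, every layer has $\lambda_1>0$. Thus $L=1$ by \eqref{cross}, and $\lambda_2=0$ by Lemma \ref{both}. Hence $p$ is the number of atoms.

It remains to exclude $p=1$. By Lemma \ref{neck} no mass is lost, so we may pass to the limit in \eqref{rep}. In the variable $x=e^\zeta$ this gives
$$-\Delta v=\lambda_1e^{av}+8\pi\delta_{x_1}\quad\text{in all of }\RR^2 ,$$
with $4a<2$ by Proposition \ref{atom}\,i). Proposition \ref{facts}\,ii), applied with $\alpha=-2a$, yields $d_1=4/a-8$. So $\beta^\infty=4/a-4$. But then \eqref{M} gives $p=(1-a)/(1-an)>1$, a contradiction.\qed

\begin{prop}
We have $\beta_\pm\in\LL$, and $\beta(m)\in\LL$ for every integer $m$ with $2\le m<n$.
\end{prop}

\dimo Take radial solutions with $\beta_k\to\beta_\pm$. If \eqref{blow} failed, a subsequence would converge to a radial solution with energy $\beta_\pm$. This contradicts Theorem \ref{rad}.

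Now fix $m$ and write $z=1+\delta y$. For $g,\tilde g\in X$ set
$$U(z)=Gg(y)-[g]\log\delta+G\tilde g(z)=-\frac{[g]}2\log\big(\delta^2+|z-1|^2\big)+\Theta g(y)+G\tilde g(z).$$
The second expression also makes sense for $\delta=0$, with $\Theta g(\infty)$ in place of $\Theta g(y)$. Given parameters $(\delta,\tau)$, we solve the following system for $(g,c,\tilde g,\Lambda)$:
\begin{equation}\label{sysB}
\begin{aligned}
&g(y)=|1+\delta y|^{2\alpha_2}e^{Gg(y)+G\tilde g(1+\delta y)-G\tilde g(1)}+cZ(y),&&\textstyle\int Z\,Gg=0,\\
&\tilde g(z)=\Lambda|z|^{2\alpha_1}e^{aU(z)},&&[\tilde g]=\tau .
\end{aligned}
\end{equation}
We work near $\delta=0$ and $\tau=\tau_0:=\beta(m)/m-4$. Since $\beta(m)>4n$, we have $\tau_0>0$.

At $\delta=0$, the first line is solved by $g=g_1$ and $c=0$. The second line then says that $\frac a2\tilde g\,|dz|^2$ has curvature one, with angles $2\pi\vartheta_j$ at $0,1,\infty$. For $\tau=\tau_0$ these are
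$$\vartheta_1=\frac1m,\qquad\vartheta_2=1-2a,\qquad\vartheta_3=\frac1m\sqrt{1-4am(1-an)} .$$
We have $a<1/2$ and $(m\vartheta_3)^2-(1-2am)^2=4a^2m(n-m)>0$. Hence
$$|\vartheta_1-2a|<\vartheta_3<\vartheta_1\le\tfrac12 .$$
These inequalities imply the hypothesis of Proposition \ref{facts}\,iv), which provides the metric. It is symmetric under conjugation by uniqueness, and the Gauss--Bonnet formula gives $[\tilde g]=\tau_0$.

Let us check the weights near this solution. Lemma \ref{weight} applies to the first line of \eqref{sysB}, because $4+\tau_0>2n/m$. The weight in the second line is at most
$$|z|^{2\alpha_1}|z-1|^{-a[g]}\langle z\rangle^{-a[\tilde g]},$$
where $a[g]<2$ and $a([g]+[\tilde g])>2/m$. So Remark \ref{reg} applies.

The linearization at $\delta=0$ is block triangular. Its first diagonal block is invertible by Lemma \ref{lin}. The second is Fredholm of index zero. If $(\dot g,\dot\Lambda)$ lies in its kernel, then $[\dot g]=0$, and $\phi=\dot g/\tilde g=aG\dot g+\dot\Lambda/\Lambda$ is a bounded solution of $-\Delta\phi=a\tilde g\phi$. By Proposition \ref{facts}\,iv), $\phi=0$. So the second block is invertible too.

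The implicit function theorem now gives a solution of \eqref{sysB} that is continuous in $(\delta,\tau)$ near $(0,\tau_0)$. For $\delta>0$, the function $U$ solves \eqref{quot} with $\rho=1$, $\mathsf M_1=\tau$ and $\mathsf M_2=[g]$. At $\delta=0$ we have $[g]=4$ and
$$m^2P=\beta^2-\frac4a\beta+\frac{16m}a(1-an),\qquad\beta=m(4+\tau).$$
This polynomial has a simple zero at $\beta=\beta(m)$. Hence for small $\delta>0$ there is $\tau(\delta)\to\tau_0$ with $P=0$. Lemma \ref{red} gives $\beta(m)\in\LL$.\qed

\medskip The proof of Theorem \ref{B} is complete.

\section{The case $a>\frac1{N+1}$}
\noindent{\bf Proof of Theorem \ref{D}:} The number $4/b_*$ is a strict convex combination of $1$ and $a$. This explains why $b_*\in I$ when $a\neq1$ and $\frac12\le a\le2$.

Let $P_0(s)$ be the value of $P$ computed with the masses of the two terms of $g_s$. Then
$$P_0(s)=\begin{cases}\dfrac{b(s)\,(m-1+a(n-m))}{m(1-a)}\,\big(b(s)-b_*\big)&\text{if }a\ne1,\\[3mm]
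\dfrac{16}m\,(m-1-Ns)&\text{if }a=1 .\end{cases}$$
So there is a compact interval $J\subset(0,1)$ such that $P_0$ has opposite signs at its endpoints, and $b(s)$ is as close to $b_*$ as we wish on $J$. At every zero of $P_0$ we have $b(s)=b_*$.

\smallskip i) We may assume that $b(s)>2n/m$ on $J$. For $s\in J$ consider the system
\begin{equation}\label{sysD}
g=\sum_is_i|1+\delta y|^{2\alpha_i}e^{a_iGg}+cZ,\qquad\int Z\,Gg=0 .
\end{equation}
At $\delta=0$ it is solved by $(g_s,0)$. Since $a_ib(s)>\max\{2,2+2\alpha_i\}$, Lemma \ref{weight} and Remark \ref{reg} apply. By Lemma \ref{lin} and the implicit function theorem, this solution extends continuously to $(\delta,s)\in[0,\delta_0]\times J$.

For $\delta>0$, the function $U(z)=Gg((z-1)/\delta)$ solves \eqref{quot} with $\rho=1$. Moreover $P\to P_0$ uniformly on $J$ as $\delta\to0$. So $P$ vanishes at some $s(\delta)\in J$. Along a subsequence, $s(\delta)$ converges to a zero of $P_0$. Lemma \ref{red} gives $\sigma\in\LL$.

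\smallskip ii) We may assume that $\vartheta=n/m-b(s)/2$ is positive and not an integer, for all $s\in J$. We add a second bubble, much wider than the polygon. Write $z=\rho(1+\delta y)$ and $U(z)=Gg(y)+G\tilde g(z)$. Treating $\delta$, $\rho$ and $s$ as independent parameters, we solve
\begin{equation}\label{sysE}
\begin{aligned}
&g=s_1|1+\delta y|^{2\alpha_1}e^{aU}+s_2\mathbf 1_{\{|1+\delta y|<2\}}|1+\delta y|^{2\alpha_2}e^{U}+cZ,\qquad\textstyle\int Z\,Gg=0,\\
&\tilde g=\mathbf 1_{\{|z|>2\rho\}}|z|^{2\alpha_2}\big(\rho^2\delta^2+|z-\rho|^2\big)^{-[g]/2}e^{\Theta g(y)+G\tilde g(z)} .
\end{aligned}
\end{equation}
At $\delta=\rho=0$, the first line is solved by $(g_s,0)$. The second line becomes
$$\tilde g=\Lambda|z|^{2\vartheta-2}e^{G\tilde g},\qquad\Lambda=e^{\Theta g_s(\infty)} .$$
It is solved by $G\tilde g=-2\log(1+\xi)$, where $\xi=\Lambda|z|^{2\vartheta}/(8\vartheta^2)$. This solution has $[\tilde g]=4\vartheta$.

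Near these solutions $G\tilde g$ is bounded above. The first weight in \eqref{sysE} is covered by Lemma \ref{weight}, and the second is at most $C\langle y\rangle^{-[g]}$. The weight in the second line is at most $C|z|^{2\alpha_2-[g]}\langle z\rangle^{-[\tilde g]}$. So Remark \ref{reg} applies.

The linearization is again block triangular, and its first block is that of Lemma \ref{lin}. The second block is the identity plus a compact operator. An element of its kernel gives a continuous solution of $\Delta\phi+\tilde g\phi=0$, with $\phi(0)=0$ and at most logarithmic growth. For $j\ge0$, the $j$-th Fourier coefficient of $\phi$ is bounded at the origin, and is therefore a multiple of
$$|z|^j\Big(j+\vartheta\,\frac{1-\xi}{1+\xi}\Big).$$
For $j=0$ the multiple vanishes because $\phi(0)=0$. For $j\ge1$ it vanishes because $j\ne\vartheta$. So the linearization is invertible, and \eqref{sysE} has a solution that is continuous in $(\delta,\rho,s)\in[0,\delta_0]^2\times J$.

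For $\delta,\rho>0$, the second line of \eqref{sysE} reads $\tilde g=\mathbf 1_{\{|z|>2\rho\}}(\rho\delta)^{-[g]}|z|^{2\alpha_2}e^U$. Hence $U$ solves \eqref{quot} provided that
$$s\,\delta^{[g]-2}\rho^{[g]-2n/m}=1 .$$
With $\rho=\delta^\eta$, this condition becomes
\begin{equation}\label{match}
[g]-2-\eta\Big(\frac{2n}m-[g]\Big)+\frac{\log s}{\log\delta}=0 .
\end{equation}
Let $\mathsf M_1$ be the mass of the first term of $g$, and let $\mathsf M_2$ be the mass of the second term plus $[\tilde g]$. At $\delta=\rho=0$ we have
$$\mathsf M=b(s)+4\vartheta=\frac{4n}m-b(s),\qquad P=P_0(s)+16\vartheta\Big(\frac{b(s)}2+\vartheta-\frac nm\Big)=P_0(s).$$

Choose $0<\eta_1<\eta_2$ such that $b(s)-2-2\vartheta\eta$ is positive at $\eta_1$ and negative at $\eta_2$, for all $s\in J$. For small $\delta$, the function $P$ has opposite signs on two opposite sides of the rectangle $J\times[\eta_1,\eta_2]$. The left hand side of \eqref{match} has opposite signs on the other two. By the Poincar\'e--Miranda theorem, they have a common zero. Since $\mathsf M>2n/m$ and $a\mathsf M>2$, Lemma \ref{red} applies and gives $4n-\sigma\in\LL$.\qed

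\medskip\noindent{\bf Proof of Theorem \ref{A}\,ii) and iii):} For $an>2$ we have $\beta_-=4n-4/a$. A direct computation gives
\begin{equation}\label{gap}
\sigma-\frac4a=\frac{4(m-1)(an-1)}{a\,(m-1+a(n-m))}>0,\qquad 4n-\sigma=\frac{4(n-m)(an-1)}{m-1+a(n-m)} .
\end{equation}
So the value in Theorem \ref{D}\,ii) is always below $\beta_-$. The value in Theorem \ref{D}\,i) is below $\beta_-$ when $4n-\sigma>4/a$. For $m=2$, this condition reads
\begin{equation}\label{curve}
a(N-1)(an-2)>1 .
\end{equation}

ii) Take $N=9$, $m=2$ and $\frac14<a<\frac{13}{40}$. Then $b_*=36/(1+8a)$ and $I=(4/a-4,4/a)$. Both $b_*\in I$ and \eqref{curve} hold because $a>\frac14$. The inequality $\sigma>2n=20$ holds because $a<\frac{13}{40}$. This covers $\frac52<A<\frac{13}4$.

For $A>3$ with $A\ne4$, take $a=1$, $n=A$ and an integer $m\in(n/2,n-1)$. Then $\sigma=4m\in(2n,\beta_-)$. For $A=4$, take $a=\frac45$, $n=5$ and $m=3$. Then $\sigma=\frac{40}3\in(10,15)=(2n,\beta_-)$.

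iii) Fix $a\ge\frac12$, and choose $m$ with $5\le n-m<6$. As $N\to\infty$ we have $b_*\to4$, so the hypothesis on $b_*$ holds for large $N$. By \eqref{gap}, $4n-\sigma=4a(n-m)+o(1)$. This is bounded, and eventually larger than $4/a$. So Theorem \ref{D}\,i) applies.

Fix $a<\frac12$, and consider $m=2$ and $m=4$. As $N\to\infty$,
$$b_*(m)=\frac4a\Big(1-\frac{(m-1)(1-a)}{aN}+O(N^{-2})\Big).$$
Hence $b_*(m)\in I$ and $\sigma<2n$ for large $N$. If $(2n-\sigma)/(2m)$ were an integer for both values of $m$, then $2b_*(4)-b_*(2)$ would be an integer. This is impossible for large $N$, since that quantity tends to $4/a$ and is strictly smaller than $4/a$. So Theorem \ref{D}\,ii) applies to one of the two values.

Finally, fix $N>1$. If $N>3$, take $a=1$ as in ii). If $1<N\le3$, take $m=2$, and let $a_*>2/n\ge\frac12$ be the value of $a$ giving equality in \eqref{curve}. At $a=a_*$ we have
$$\sigma=4n-\frac4a>2n,\qquad b_*=2n-\frac2a>4-\frac4a .$$
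Therefore, for $a$ slightly larger than $a_*$, the hypotheses of Theorem \ref{D}\,i) hold together with \eqref{curve}.\qed

\section{Appendix}
\noindent{\bf Proof of Lemma \ref{lin}:} We use a standard comparison with the translation mode, as in \cite{lz}. The operator is Fredholm of index zero, so it suffices to prove that it is injective. If $(g,c)$ is in the kernel, then $\phi=Gg$ is smooth and satisfies
$$\Delta\phi+W\phi=-cZ,\qquad\phi(0)=0,\qquad\int Z\phi=0 .$$
Let $\phi_j(r)$ be the coefficient of $\cos j\theta$ in $\phi$. Since $\phi_0(0)=\phi_0'(0)=0$, we have $\phi_0\equiv0$.

For $j\ge1$, the function $\phi_j$ is bounded, because $\Theta g$ is. Its equation then gives $r\phi_j'=O(\log r)$ at infinity. The function $\psi=-V_s'>0$ solves $\psi''+\psi'/r-\psi/r^2+W\psi=0$, with $\psi=O(r^{-1})$ and $\psi'=O(r^{-2})$ at infinity. Therefore $\mathcal W_j=r(\psi\phi_j'-\psi'\phi_j)$ vanishes at $0$ and at $\infty$, and
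$$\mathcal W_1'=-c\,r^2\chi\psi,\qquad\mathcal W_j'=\frac{j^2-1}r\,\psi\phi_j\quad(j\ge2).$$

The first identity gives $c=0$ and $\mathcal W_1\equiv0$. So $\phi_1$ is a multiple of $\psi$, and $\int Z\phi=0$ forces $\phi_1=0$.

Suppose that $\phi_j\not\equiv0$ for some $j\ge2$. We may assume that $\phi_j>0$ for small $r>0$. As long as $\phi_j$ is positive, $\mathcal W_j$ is positive and increasing, and so is $\phi_j/\psi$. Hence $\phi_j$ stays positive, which contradicts $\mathcal W_j(\infty)=0$. Thus $\phi=0$, and so $g=0$.\qed

\end{document}
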